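\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\title{Arcs and curves from splittings of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Forlini's theorems that the arc graph of $S_g^1$ is a coarse Lipschitz retract of the free splitting complex of $F_{2g}$, and that the arc and curve graph is a coarse Lipschitz retract of the cyclic and maximally cyclic splitting graphs. One formula in normal coordinates defines all three retractions, and they are $1$-Lipschitz with no additive error.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_g^1$ be the compact orientable surface of genus $g\geq 2$ whose boundary is a single circle. Choose $*\in\partial S$, identify $\pi_1(S,*)$ with the free group $F_{2g}$, and write $b$ for the class of the boundary loop. A $(K,C)$-\textit{coarse Lipschitz retraction} of a metric space $X$ onto a subspace $Y$ is a map $r\colon X\to Y$ that fixes $Y$ pointwise and satisfies $d_Y(r(x),r(x'))\leq K\,d_X(x,x')+C$ for all $x,x'\in X$. Forlini \cite{For} constructed such retractions, with $K=1$, from three complexes of splittings of $F_{2g}$ onto graphs of arcs and curves in $S$. We reprove these results by an elementary argument that also gives $C=0$.

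\subsection{Splitting Complexes}
By a \textit{splitting} of $F_n$ we mean a minimal action without inversions on a simplicial tree $T$ other than a point, up to equivariant isomorphism. Edges have length one and are not needlessly subdivided. A \textit{$k$-edge} splitting has $k$ orbits of edges. A splitting is \textit{free} if its edge stabilizers are trivial, \textit{cyclic} if they are trivial or infinite cyclic, and \textit{maximally cyclic} if they are also closed under roots. A \textit{collapse map} $\pi\colon T\to T'$ crushes each edge in an invariant set of edges to a point; the other edges \textit{survive}.

The vertices of the \textit{free splitting complex} $FS_n$ \cite{HM1}, the \textit{cyclic splitting graph} $FZ_n$ \cite{Mann} and the \textit{maximally cyclic splitting graph} $FZ_n^{max}$ \cite{HW} are the $1$-edge splittings of the corresponding type. Two vertices are adjacent if both are collapses of one $2$-edge splitting of that type. Distances are measured in the $1$-skeleton. As in \cite{For}, $\mathcal{Z}_{2g}$ denotes either of the two cyclic graphs.

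An embedded arc in $S$ is \textit{essential} if it does not cut off a disk, and an embedded curve is \textit{essential} if it bounds neither a disk nor a collar of $\partial S$. Isotopy classes of essential arcs and curves are the vertices of the \textit{arc and curve graph} $\mathcal{AC}(S)$, with edges recording disjointness. The arcs span the \textit{arc graph} $\mathcal{A}(S)$. We call the boundary components of the universal cover $\tilde S$ \textit{boundary lines}, and we use the following standard facts (see \cite[\S1.2]{FM}). An arc is essential exactly when a lift of it joins two different boundary lines, and this pair of lines determines the arc up to isotopy. An essential curve is not a proper power in $F_{2g}$, and its homotopy class determines it up to isotopy.

\begin{Def}
For an essential arc or curve $\alpha$, let $\psi_Z(\alpha)$ be the tree dual to the lifts of $\alpha$ to $\tilde S$. This defines $\psi_Z\colon\mathcal{AC}(S)\to\mathcal{Z}_{2g}$, and its restriction to arcs is $\psi\colon\mathcal{A}(S)\to FS_{2g}$.
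\end{Def}

The edge dual to a lift $\tilde\alpha$ has the same stabilizer as $\tilde\alpha$. This is trivial for an arc and maximal cyclic for a curve. The tree dual to two disjoint arcs or curves collapses onto the tree dual to each, so $\psi$ and $\psi_Z$ are $1$-Lipschitz. By construction they are equivariant under the mapping class group $Mod(S)$.

Hamenst\"adt and Hensel \cite{HH} first retracted $FS_{2g}$ onto $\mathcal{A}(S)$. Their retraction is $1$-Lipschitz, and it comes from a normal form, relative to a fixed maximal arc system, for intersections of spheres with $S$ in a doubled handlebody. Forlini \cite{For} and, independently, Bowditch and Iezzi \cite{BI} instead allow every map that is efficient on $\partial S$, and show that any two such maps yield nearby arcs. Forlini does this by studying periodicity in the boundary word, and also treats cyclic splittings. Bowditch and Iezzi treat free splittings and obtain $C=6$, using Dehn's lemma and a lemma of Masur and Schleimer \cite{MS} on disks in $I$-bundles. We prove:

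\begin{customthm}{A}
There is a $1$-Lipschitz map $\phi\colon FS_{2g}\to\mathcal{A}(S)$ with $\phi\circ\psi=id$. Hence $\psi$ is a $Mod(S)$-equivariant isometric embedding, and its image is a $(1,0)$-coarse Lipschitz retract of $FS_{2g}$.
\end{customthm}

\begin{customthm}{B}
For $\mathcal{Z}_{2g}=FZ_{2g}$ and for $\mathcal{Z}_{2g}=FZ^{max}_{2g}$, there is a $1$-Lipschitz map $\phi\colon\mathcal{Z}_{2g}\to\mathcal{AC}(S)$ with $\phi\circ\psi_Z=id$. Hence $\psi_Z$ is a $Mod(S)$-equivariant isometric embedding, and its image is a $(1,0)$-coarse Lipschitz retract of $\mathcal{Z}_{2g}$.
\end{customthm}

These contain Theorems A, B$'$ and B$''$ of \cite{For}, where $C$ is quadratic in $g$. In Theorem A the value $C=0$ is due to \cite{HH}; in Theorem B it appears to be new.

Section 2 constructs $\phi$ and shows that it is $1$-Lipschitz. Sections 3 and 4 check that it recovers arcs and curves, respectively.

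\subsection{Retraction}
Fix a triangulation $\Delta$ of $S$ whose only vertex is $*$. (Cut $S$ along $2g$ loops at $*$ into a $(4g+1)$-gon, and add diagonals.) Each edge $a$ of $\Delta$, once oriented, represents an element $h_a\in F_{2g}$. One of these edges is $\partial S$.

A compact properly embedded $1$-manifold in $S$ is \textit{normal} if it avoids $*$ and meets each triangle in disjoint segments, each joining two different sides. It is determined up to isotopy by the number of points it has on each edge. Indeed, if the sides of a triangle carry $x,y,z$ points, then $(x+y-z)/2$ segments cut off the corner between the first two sides.

In Section 2 we single out a vertex $o_T$ in each cyclic splitting $T$.

\begin{Def}\label{def:track}
The track $\lambda(T)$ is the normal $1$-manifold that meets each edge $a$ of $\Delta$ in $d_T(o_T,h_ao_T)$ points.
\end{Def}

\begin{Def}
For each $1$-edge cyclic splitting $T$, choose an essential component of $\lambda(T)$, and let $\phi(T)$ be its isotopy class.
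\end{Def}

We need two things from $o_T$. It lies on the axis or in the fixed set of $b$, which will make the arcs of $\lambda(T)$ essential. It is also respected by collapse maps, which will make the tracks of adjacent splittings disjoint. Since each splitting has just one track, there are no competing maps to compare. The argument uses no $3$-manifolds and no classification of cyclic splittings.

Pulling a tree back to a $2$-complex in this way is Dunwoody's construction \cite{Dun}. Fixing an arc system follows \cite{HH}, and obtaining essential arcs from efficiency on the boundary follows \cite{For,BI}. Locating a point in a tree by means of an auxiliary end or axis is a device used for other retractions in \cite{HM2,CDGPW}. Our contribution is the observation that one such point on the axis of $b$ does all the work.

\section{Base Vertices and Tracks}

Throughout this section $T$ is a cyclic splitting of $F_{2g}$ with any number of orbits of edges.

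\subsection{Base Vertices}
For $h\in F_{2g}$, let $A_T(h)$ be the axis of $h$ if $h$ is hyperbolic, and its fixed subtree if $h$ is elliptic. In both cases
\begin{equation}\label{eq:axis}
A_T(h)=\{x\in T : x\in[h^{-1}x,hx]\}.
\end{equation}
Fix, independently of $T$, a conjugate $c$ of $b$ that does not commute with $b$. Let $P_T$ be the image of $A_T(c)$ under the nearest point projection to $A_T(b)$.

\begin{Prop}\label{prop:bounded}
If $b$ is elliptic, then $P_T$ is a vertex. If $b$ is hyperbolic, then $P_T$ is a vertex or a finite edge path in the axis of $b$.
\end{Prop}

\begin{proof}
The set $P_T$ is a vertex when $A_T(b)$ and $A_T(c)$ are disjoint, and otherwise it is their intersection. If $b$ is elliptic, so is $c$. They fix no common edge, because edge stabilizers are abelian.

If $b$ is hyperbolic, we must show that the two axes share no ray. Suppose they share a ray $R$. After inverting $b$ or $c$ if necessary, both translate $R$ into itself. Being conjugate up to inversion, they do so by the same amount. Then $c^{-1}b$ and $bc^{-1}$ both fix $cR$ pointwise, so they commute. This is false, since the non-commuting elements $b,c$ of a free group are a free basis of the subgroup they generate.
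\end{proof}

\begin{Def}
The base vertex $o_T\in A_T(b)$ is $P_T$ if $P_T$ is a vertex. Otherwise it is the first vertex of $P_T$ in the direction in which $b$ translates.
\end{Def}

\begin{Lemma}\label{lem:natural}
If $\pi\colon T\to T'$ is a collapse map, then $\pi(o_T)=o_{T'}$.
\end{Lemma}

\begin{proof}
A collapse map sends each segment $[x,y]$ monotonically onto $[\pi x,\pi y]$. So $\pi A_T(h)\subseteq A_{T'}(h)$ by \eqref{eq:axis}, and in fact these are equal. If $A_{T'}(h)$ is an axis, it has no proper $h$-invariant subtree. Otherwise it is a vertex or a union of edges fixed by $h$, and each such edge comes from an edge of $T$ fixed by $h$.

The projection of a point $x$ to a subtree $A$ is the unique point of $A$ lying on $[x,y]$ for every $y\in A$. Hence $\pi$ also commutes with projections, and $\pi(P_T)=P_{T'}$. If $b$ is elliptic in $T'$, then $P_{T'}$ is a single vertex and we are done. Otherwise $\pi$ maps the axis of $b$ in $T$ to its axis in $T'$, weakly preserving the order. It therefore sends the first vertex of $P_T$ to the first vertex of $P_{T'}$.
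\end{proof}

\subsection{Tracks}
Lift $\Delta$ to $\tilde S$. Its vertices are the translates $h\tilde *$ of the base lift $\tilde *$ of $*$.

\begin{Prop}\label{prop:map}
The track $\lambda(T)$ exists, and there is a continuous equivariant map $f\colon\tilde S\to T$ with the following properties.
\begin{enumerate}
\item We have $f(\tilde *)=o_T$, and $f$ sends each edge of the triangulation at constant speed onto a geodesic, possibly a point.
\item The points sent to midpoints of edges of $T$ form the full preimage of $\lambda(T)$ in $\tilde S$.
\item If $b$ is elliptic, $f$ sends each boundary line to a vertex. If $b$ is hyperbolic, $f$ sends each boundary line homeomorphically onto the axis of its stabilizer.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $f(h\tilde *)=ho_T$, and extend over edges as in (1). The boundary of a triangle is then sent onto a tripod, possibly degenerate. The midpoint of each edge of $T$ in this tripod has exactly two preimages, on different sides of the triangle. Join them by a straight segment, and send the segment to that midpoint. These segments are disjoint, since those coming from one leg of the tripod cut off the corresponding corner in nested order. They divide the triangle into disks. The boundary of each disk is sent into the closed ball of radius $\frac12$ about a vertex of $T$, and we extend $f$ over the disk by coning to that vertex. Do this for one triangle in each orbit, and extend equivariantly.

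The segments descend to a normal $1$-manifold in $S$. It meets $a$ once for each edge of $[o_T,h_ao_T]$, so it is $\lambda(T)$, and (2) holds. The boundary line through $\tilde *$ is sent to the concatenation of the segments $[b^no_T,b^{n+1}o_T]$. Since $o_T\in A_T(b)$, this gives (3).
\end{proof}

Each lift $\tilde\gamma$ of a component of $\lambda(T)$ is connected, so $f$ sends it to the midpoint of a single edge $e$. We say that $\tilde\gamma$ \textit{lies over} $e$. By equivariance,
\begin{equation}\label{eq:stab}
\mathrm{Stab}(\tilde\gamma)\subseteq\mathrm{Stab}(e).
\end{equation}

\begin{Lemma}\label{lem:essential}
The track $\lambda(T)$ has an essential component.
\end{Lemma}

\begin{proof}
Suppose $b$ is hyperbolic. Then $\lambda(T)$ meets $\partial S$, so it contains an arc. The two ends of a lift of this arc have the same image under $f$. As $f$ is injective on each boundary line, they lie on different lines, and the arc is essential.

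Suppose $b$ is elliptic. Then $\lambda(T)$ misses $\partial S$ and consists of closed curves. If none is essential, some component $U$ of $S\setminus\lambda(T)$ is obtained from $S$ by deleting disjoint disks and possibly a collar of $\partial S$. Thus $\pi_1(U)$ surjects onto $\pi_1(S)$, and the preimage $\tilde U\subseteq\tilde S$ is connected. The set $f(\tilde U)$ is connected, invariant and contains no midpoint. It therefore lies in the open ball of radius $\frac12$ about a unique vertex, which $F_{2g}$ must fix. This contradicts minimality.
\end{proof}

So $\phi(T)$ is defined for every $1$-edge cyclic splitting.

\begin{Lemma}\label{lem:lip}
If $T_1$ and $T_2$ are $1$-edge collapses of $T$, then $\phi(T_1)$ and $\phi(T_2)$ are equal or can be realized disjointly.
\end{Lemma}

\begin{proof}
Let $\pi_i\colon T\to T_i$ be the collapse map. Let $\lambda_i$ be the union of the components of $\lambda(T)$ whose lifts lie over edges that survive in $T_i$. This normal $1$-manifold meets an edge $a$ of $\Delta$ once for each surviving edge of $[o_T,h_ao_T]$. By Lemma \ref{lem:natural}, the number of such edges is
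\[
d_{T_i}(\pi_io_T,\,h_a\pi_io_T)=d_{T_i}(o_{T_i},\,h_ao_{T_i}).
\]
Hence $\lambda_i$ is isotopic to $\lambda(T_i)$. So $\phi(T_1)$ and $\phi(T_2)$ are both represented by components of the embedded $1$-manifold $\lambda(T)$.
\end{proof}

\section{Free Splittings}

If $T$ is free, then \eqref{eq:stab} shows that no closed component of $\lambda(T)$ is essential. Thus $\phi$ sends $FS_{2g}$ to $\mathcal{A}(S)$.

\begin{Prop}\label{prop:arc}
For every essential arc $\alpha$, we have $\phi(\psi(\alpha))=\alpha$.
\end{Prop}

\begin{proof}
Let $T=\psi(\alpha)$. A boundary line $L$ meets each lift of $\alpha$ at most once. The edges dual to the lifts that it meets therefore form a line in $T$, which is the axis of $\mathrm{Stab}(L)$.

Let $\tilde\gamma$ be a lift of the arc $\phi(T)$, lying over the edge $e$ dual to a lift $\tilde\alpha$ of $\alpha$. It joins two different boundary lines $L$ and $L'$. By Proposition \ref{prop:map}(3), $e$ is on the axes of both $\mathrm{Stab}(L)$ and $\mathrm{Stab}(L')$. So $\tilde\alpha$ also joins $L$ to $L'$, and $\phi(T)=\alpha$.
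\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:lip}, $\phi$ sends adjacent vertices to equal or adjacent vertices, so it is $1$-Lipschitz. By Proposition \ref{prop:arc}, $\phi\circ\psi=id$. Since $\psi$ is also $1$-Lipschitz,
\[
d_{\mathcal{A}(S)}(\alpha,\beta)\leq d_{FS_{2g}}(\psi(\alpha),\psi(\beta))\leq d_{\mathcal{A}(S)}(\alpha,\beta)
\]
for all arcs $\alpha,\beta$. Thus $\psi$ is an isometric embedding, and $\psi\circ\phi$ is a $(1,0)$-coarse Lipschitz retraction onto its image.
\end{proof}

\section{Cyclic Splittings}

Section 2 already covers cyclic splittings, so it remains only to recover a curve from its dual tree.

\begin{Prop}\label{prop:curve}
For every essential curve $\alpha$, we have $\phi(\psi_Z(\alpha))=\alpha$.
\end{Prop}

\begin{proof}
As $\alpha$ misses $\partial S$, the element $b$ is elliptic in $T=\psi_Z(\alpha)$. Hence $\lambda(T)$ misses $\partial S$, and $\phi(T)$ is a closed curve. By \eqref{eq:stab}, it is freely homotopic to a power of $\alpha$. An essential curve is not a proper power, so $\phi(T)=\alpha$.
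\end{proof}

\begin{proof}[Proof of Theorem B]
In either cyclic graph, adjacent vertices are collapses of a common cyclic splitting. So $\phi\colon\mathcal{Z}_{2g}\to\mathcal{AC}(S)$ is $1$-Lipschitz by Lemma \ref{lem:lip}. Propositions \ref{prop:arc} and \ref{prop:curve} give $\phi\circ\psi_Z=id$. Since $\psi_Z$ is $1$-Lipschitz, it is an isometric embedding, and $\psi_Z\circ\phi$ is a $(1,0)$-coarse Lipschitz retraction onto its image.
\end{proof}

\subsection{Dependence on Choices}
The map $\phi$ depends on $\Delta$, on $c$ and on the choice of components. The theorems, here and in \cite{For}, assert equivariance only for $\psi$ and $\psi_Z$, and we do not claim it for $\phi$. The set-valued retractions constructed in \cite{For,BI} do have the additional merit of being canonical. Canonical retractions can also be deduced from Theorems A and B, at the cost of quoting the Gromov hyperbolicity of the three splitting graphs \cite{HM1,Mann,Hor}. An isometrically embedded connected subgraph of a hyperbolic graph is quasiconvex. The set-valued nearest point projections to the images of $\psi$ and $\psi_Z$ are therefore $(1,C)$-coarse Lipschitz retractions for some $C$, and they are $Mod(S)$-equivariant.

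\end{document}
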